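\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\d{\displaystyle}
\def\e{{\varepsilon}}
\def\wh{\widehat}
\def\p{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\title{A short proof of global existence and lifespan estimates
for semilinear wave equations with the critical blow-up term
in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Takamura and Wakasa found a wave equation in four space dimensions
whose small solutions are global although its nonlinear term contains
the critical power $u^2$.
It is a special case of their sharp lifespan estimates
for an integral equation in $n\ge3$ space dimensions.
We give a short and self-contained proof of these estimates
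for all $n\ge3$ and all powers $p>1$.
For the existence part, one majorant and one {\it a priori} estimate
cover every $p$, and space-time is not divided into regions.
For the blow-up part, we use only the $L^p$ norm of the solution.
The critical case follows from H\"older's inequality
for dyadic pieces of Duhamel's term,
without pointwise iteration, slicing or radial symmetry.
\end{abstract}

\section{Introduction}
\par
The background of this paper is the small data problem
\begin{equation}
\label{GIVP}
\left\{
\begin{array}{l}
u_{tt}-\Delta u=H(u,Du,D_xDu)\quad\mbox{in}\quad\R^n\times[0,\infty),\\
u(x,0)=\e f(x),\ u_t(x,0)=\e g(x),
\end{array}
\right.
\end{equation}
in which $f,g\in C_0^\infty(\R^n)$
and the smooth function $H$ vanishes to order $1+\alpha$ at the origin.
The general theory, for which we refer to Li and Chen \cite{LC92}
and Li and Zhou \cite{LZ95},
gives exponentially long existence times in the following cases.
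\begin{center}
\begin{tabular}{|c||c|c|}
\hline
$(n,\alpha)$ & condition & lower bound of the lifespan\\
\hline\hline
$(2,2)$ & $\p_u^3H(0)=\p_u^4H(0)=0$ & $\exp(c\e^{-2})$\\
\hline
$(3,1)$ & $\p_u^2H(0)=0$ & $\exp(c\e^{-1})$\\
\hline
$(4,1)$ & none & $\exp(c\e^{-2})$\\
\hline
\end{tabular}
\end{center}
In low dimensions, structural assumptions such as the null condition of
Klainerman \cite{Kl86} and Christodoulou \cite{Chri86} lead to global solutions.
In four dimensions the obstruction is the term $u^2$,
for which the bound in the table is optimal by Takamura and Wakasa \cite{TW11}.
The same authors showed in \cite{TW14} that the blow-up survives
the addition of certain integral terms.
In \cite{TW16} they showed that, in contrast,
\begin{equation}
\label{example}
\begin{array}{ll}
u_{tt}-\Delta u=u^2
&\d-\frac{1}{2\pi^2}\int_0^t d\tau\int_{|\omega|=1}
(u_tu)(x+(t-\tau)\omega,\tau)dS_\omega\\
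&\d-\frac{\e}{4\pi^2}\int_{|\omega|=1}(\e f^2+\Delta f+2\omega\cdot\nabla g)
(x+t\omega)dS_\omega
\end{array}
\end{equation}
has a global classical solution in $\R^4\times[0,\infty)$ for small $\e$.
This is the case $(n,p)=(4,2)$ of their main theorem,
Theorem \ref{thm:main1} below,
whose optimality is Theorem \ref{thm:main2}.
\par
Our purpose is to prove these theorems more simply.
The original proofs follow John \cite{J79},
and they refer to \cite{TW14} for a part of the basic estimate,
for the construction of the solution and for the final blow-up argument.
The next table shows what is removed.
\begin{center}
\small
\begin{tabular}{|p{2.3cm}||p{5.2cm}|p{4.5cm}|}
\hline
& \cite{TW16} with \cite{TW14} & this paper\\
\hline\hline
weight & three forms, according to $p$ & one formula\\
\hline
basic estimate & three extra parameters, four cases, three regions
& one computation\\
\hline
{\it a priori} estimate
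& a family, for products of powers of the linear and nonlinear parts
& one inequality\\
\hline
derivatives & included in the weighted norm & no decay estimate needed\\
\hline
blow-up & radial pointwise bounds, comparison, iteration with slicing
& H\"older's inequality and a telescoping sum\\
\hline
\end{tabular}
\end{center}
\par
The existence proof is still a contraction in a weighted $L^\infty$ space,
estimated in characteristic variables, as in \cite{J79}.
The change is that the profile of the majorant in $t-|x|$
is measured only by its $L^p$ norm.
The linear and nonlinear parts then fit into one majorant,
and Hardy's inequality yields all three lifespan bounds at once.
For $n=3$, the role of $L^p$ integrability of the profile is visible
in the Dini condition of Wang and Zhang \cite{WZ24},
and norms of $L^p$ type in the radial variable
appear in Lindblad and Sogge \cite{LS96}.
\par
We know of no later proof of the theorems of \cite{TW16} for $n\ge4$.
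For $n=3$, short proofs of blow-up were given
by Yang and Zhou \cite{YZ15} in the subcritical case, without a lifespan bound,
and by Takamura \cite{T25} in the critical case,
by the slicing method of Agemi, Kurokawa and Takamura \cite{AKT00}.
Both start from pointwise bounds of spherical means.
The first two steps of our blow-up proof are classical:
they combine the space integral used by Kato \cite{Kato80} and Sideris \cite{Si84}
with a test function as in Mitidieri and Pokhozhaev \cite{MP01}.
We have not seen elsewhere the third step, which settles the critical case.
\par
Section 2 contains the statements.
Section 3 connects the integral equation with (\ref{example}),
and section 4 treats its linear part.
We construct the solution in section 5 from an estimate proved in section 6.
Section 7 is devoted to the blow-up.

\section{Main results}
Let $n\ge3$ and let $\omega_n$ be the area of the unit sphere in $\R^n$.
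In terms of the spherical mean
\[
M(\varphi|x,t)=\frac{1}{\omega_n}\int_{|\omega|=1}\varphi(x+t\omega)dS_\omega,
\]
we put
\begin{align}
\label{V}
V(x,t)&=M(f|x,t)+\frac{t}{n-2}\p_tM(f|x,t)+tM(g|x,t),\\
\label{N}
N(G)(x,t)&=\frac{1}{n-2}\int_0^t(t-\tau)M(G(\cdot,\tau)|x,t-\tau)d\tau.
\end{align}
The equation studied in \cite{TW16} is
\begin{equation}
\label{IE}
u=\e V+N(F(u)).
\end{equation}
The three theorems of this section are those of \cite{TW16},
with slightly weaker assumptions.
The first one identifies the wave equation behind (\ref{IE}).
\begin{thm}
\label{thm:wave}
Let $f\in C^3(\R^n)$, $g\in C^2(\R^n)$ and $G\in C^2(\R^n\times[0,T])$.
Then $u=\e V+N(G)$ is a classical solution of
\begin{equation}
\label{IVP}
\left\{
\begin{array}{l}
u_{tt}-\Delta u=G-H\quad\mbox{in}\quad\R^n\times[0,T],\\
u(x,0)=\e f(x),\ u_t(x,0)=\e g(x),
\end{array}
\right.
\end{equation}
where
\[
\begin{array}{ll}
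H(x,t)=\d\frac{n-3}{n-2}\Big\{
&\d\!\!\!\int_0^tM(G_t(\cdot,\tau)|x,t-\tau)d\tau+M(G(\cdot,0)|x,t)\\
&\d\!\!\!+\e M(\Delta f|x,t)+(n-2)\e\p_tM(g|x,t)\Big\}.
\end{array}
\]
\end{thm}
For $n=4$ and $G=u^2$, the equation in (\ref{IVP}) is (\ref{example}).
\par
Set $l=1$ if $1<p<2$ and $l=2$ if $p\ge2$.
We assume that, with constants $A,k>0$,
\begin{gather}
\label{hypo_F}
F\in C^l(\R),\quad|F(z)|\le A|z|^p,\quad|F'(z)|\le A|z|^{p-1}\quad(z\in\R),\\
\label{hypo_data}
f\in C^3(\R^n),\quad g\in C^2(\R^n),\quad f(x)=g(x)=0\ \mbox{for}\ |x|\ge k.
\end{gather}
The lifespan is
\[
\wh{T}(\e)=\sup\{T>0\ :\ \mbox{(\ref{IE}) has a solution
$u\in C^l(\R^n\times[0,T])$}\}.
\]
When $p\ge2$, such a $u$ solves (\ref{IVP}) with $G=F(u)$ in the classical sense.
The critical exponent $p_1(n)$ is the positive zero of
\[
\zeta(p,n)=2\left(1+(n-1)p-(n-2)p^2\right).
\]
\begin{thm}
\label{thm:main1}
Let $n\ge3$, and assume (\ref{hypo_F}) and (\ref{hypo_data}).
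There are positive constants $\e_0$ and $c$,
depending only on $f,g,n,p,k,A$, such that for $0<\e\le\e_0$
\[
\begin{array}{ll}
\wh{T}(\e)=\infty & \mbox{if}\ p>p_1(n),\\
\wh{T}(\e)\ge\exp\left(c\e^{-p(p-1)}\right) & \mbox{if}\ p=p_1(n),\\
\wh{T}(\e)\ge c\e^{-2p(p-1)/\zeta(p,n)} & \mbox{if}\ 1<p<p_1(n).
\end{array}
\]
\end{thm}
Since $p_1(4)=(3+\sqrt{17})/4<2$, this gives the global solution of (\ref{example}).
For the opposite bounds we assume in addition that, with some $k_0\in(0,k)$,
\begin{equation}
\label{hypo_blowup}
f\equiv0,\qquad g\ge0\ \mbox{and}\ g\not\equiv0\ \mbox{in}\ \{|x|>k_0\}.
\end{equation}
\begin{thm}
\label{thm:main2}
Let $n\ge3$ and $F(z)=|z|^p$, and assume (\ref{hypo_data}) and (\ref{hypo_blowup}).
There are positive constants $\e_0$ and $C$,
depending only on $g,n,p,k$, such that for $0<\e\le\e_0$
\[
\begin{array}{ll}
\wh{T}(\e)\le\exp\left(C\e^{-p(p-1)}\right) & \mbox{if}\ p=p_1(n),\\
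\wh{T}(\e)\le C\e^{-2p(p-1)/\zeta(p,n)} & \mbox{if}\ 1<p<p_1(n).
\end{array}
\]
\end{thm}
\begin{rem}
In \cite{TW16}, Theorem \ref{thm:main1} is stated for $f\in C^4$ and $g\in C^3$,
with a bound on $F''$ when $p\ge2$.
Theorem \ref{thm:main2} is stated there for radial $g$
which is positive in $k_0<|x|<k$.
As in \cite{TW16}, no sign is imposed on $g$ in $|x|\le k_0$.
\end{rem}
\begin{rem}
Both theorems remain true if, for $p\ge2$, every classical solution of (\ref{IVP})
with $G=F(u)$ is admitted in the definition of $\wh{T}(\e)$.
Indeed, $2\le p\le p_1(n)$ forces $n=3$.
Then $H=0$, and (\ref{IVP}) implies (\ref{IE}) by Kirchhoff's formula.
\end{rem}
\par
From now on we take $k=1$.
This is no restriction: with $\mu=k^{2/(p-1)}$, the function $\mu u(kx,kt)$
solves (\ref{IE}) for the data $\mu f(kx)$, $\mu kg(kx)$
and the nonlinear term $\mu^pF(z/\mu)$.
We write
\[
m=n-2,\qquad q=(n-2)p-(n-1),
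\]
so that
\begin{equation}
\label{exponents}
1+q=m(p-1)>0,\qquad 1-pq=\zeta(p,n)/2.
\end{equation}
The letters $c,C$ denote positive constants independent of $\e$ and $T$.
Both bounds of the lifespan will be expressed by the quantity
\begin{equation}
\label{D}
D(T)=\int_1^{2T+4}\alpha^{-pq}d\alpha.
\end{equation}
By (\ref{exponents}), $D(T)$ is bounded if $p>p_1(n)$,
equals $\log(2T+4)$ if $p=p_1(n)$,
and is comparable to $T^{\zeta(p,n)/2}$ for $T\ge1$ if $1<p<p_1(n)$.

\section{Proof of Theorem \ref{thm:wave}}
This is the computation of \cite{TW16} in a compact form.
Let $\Box=\p_t^2-\Delta$ and abbreviate $M(\varphi|x,t)$ to $M\varphi$.
For $\varphi\in C^2(\R^n)$ we have $M\varphi=\varphi$ and $\p_tM\varphi=0$ at $t=0$,
which gives the initial conditions.
Darboux's equation $t\Box M\varphi=-(n-1)\p_tM\varphi$ can be written as
\begin{equation}
\label{Darboux}
\Box(tM\varphi)=-(m-1)\p_tM\varphi.
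\end{equation}
Since $mV=\p_t(tMf)+(m-1)Mf+mtMg$, it follows that
\[
m\Box V=-(m-1)\{M(\Delta f)+m\p_tMg\}.
\]
Differentiating (\ref{N}) and using (\ref{Darboux}) again, we find
\[
m\Box N(G)=G-(m-1)\int_0^t\p_tM(G(\cdot,\tau)|x,t-\tau)d\tau.
\]
The last integrand equals
\[
M(G_t(\cdot,\tau)|x,t-\tau)-\frac{d}{d\tau}M(G(\cdot,\tau)|x,t-\tau),
\]
and the total derivative integrates to $G(x,t)-M(G(\cdot,0)|x,t)$.
Hence $\Box(\e V+N(G))=G-H$.
\hfill$\Box$

\section{Decay estimate of the linear part}
Let $r=|x|$ and $\rho\ge0$, and let $\theta$ be the angle between $\omega$ and $-x$
(or any fixed direction if $x=0$).
Then $\lambda=|x+\rho\omega|$ satisfies
\begin{equation}
\label{lambda}
\lambda^2=(r-\rho\cos\theta)^2+\rho^2\sin^2\theta,
\quad\mbox{and so}\quad\rho\sin\theta\le\lambda.
\end{equation}
In polar coordinates on the sphere, the mean of a radial function is
\begin{equation}
\label{polar}
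M(\varphi(|\cdot|)|x,\rho)
=\frac{\omega_{n-1}}{\omega_n}\int_0^\pi\varphi(\lambda)\sin^m\theta\,d\theta.
\end{equation}
\begin{lem}
\label{lem:V}
Assume (\ref{hypo_data}) with $k=1$.
Then $V(x,t)=0$ unless $|t-|x||\le1$, and
\[
|V(x,t)|\le C\left(\|f\|_{L^\infty}+t\right)(t+2)^{1-n}.
\]
\end{lem}
{\bf Proof.}
Let $\chi$ be the characteristic function of the closed unit ball.
By (\ref{V}) we have $|V(x,t)|\le C(\|f\|_{L^\infty}+t)M(\chi|x,t)$.
This mean is at most $1$, and it vanishes unless $|t-|x||\le1$.
For $t\ge2$, (\ref{lambda}) and (\ref{polar}) give
\[
M(\chi|x,t)\le C\int_{\{\theta\in[0,\pi]:\,\sin\theta\le1/t\}}
\sin^{n-2}\theta\,d\theta\le Ct^{1-n}.
\]
The lemma follows.
\hfill$\Box$

\section{Proof of Theorem \ref{thm:main1}}
In view of the behavior of $D(T)$ noted after (\ref{D}),
it is enough to prove the next proposition.
When $p>p_1(n)$, its uniqueness assertion lets us join
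the solutions for different $T$ into a global one.
\begin{prop}
\label{prop:lower}
Assume (\ref{hypo_F}) and (\ref{hypo_data}) with $k=1$.
\begin{itemize}
\item[\rm(i)] There is $\delta>0$, independent of $\e$ and $T$,
such that (\ref{IE}) has a continuous solution in $\R^n\times[0,T]$
whenever $\e^{p(p-1)}D(T)\le\delta$.
\item[\rm(ii)] For any $\e$ and $T$, a continuous solution in $\R^n\times[0,T]$
is unique, vanishes for $|x|>t+1$, and is of class $C^l$.
\end{itemize}
\end{prop}
\par
Fix $T>0$. Put
\[
\phi(\beta)=\int_\beta^{2T+4}\alpha^{-1-q}d\alpha
\quad\mbox{for}\ 1\le\beta\le2T+4,
\]
and $\phi(\beta)=0$ for all other $\beta\in\R$.
Our majorant is
\begin{equation}
\label{W}
W(x,t)=\frac{\psi(t+2-|x|)}{(t+2)^m},
\qquad\psi=\chi_{[1,3]}+D(T)^{-1/p}\phi,
\end{equation}
where $\chi_I$ is the characteristic function of $I$.
The first term of $\psi$ accounts for the linear part:
Lemma \ref{lem:V} gives $|V|\le C_0W$ with $C_0>0$ independent of $T$.
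The second term accounts for Duhamel's term, as the next lemma shows.
We postpone its proof to section 6.
\begin{lem}
\label{lem:apriori}
There is $C_1=C_1(n,p)$ such that
\[
N(W^p)\le C_1D(T)^{1/p}W\quad\mbox{in}\ \R^n\times[0,T].
\]
\end{lem}
{\bf Proof of Proposition \ref{prop:lower} (i).}
For a continuous function $v$ on $\R^n\times[0,T]$,
let $\|v\|$ be the least constant such that $|v|\le\|v\|W$.
Since $W$ is bounded, the functions for which such a constant exists
form a Banach space.
If $\|u\|,\|v\|\le2C_0\e$, then (\ref{hypo_F}) gives
$|F(u)-F(v)|\le A(2C_0\e)^{p-1}\|u-v\|W^p$.
As $N$ is a positive operator, Lemma \ref{lem:apriori} yields
\[
\|N(F(u))-N(F(v))\|\le AC_1(2C_0\e)^{p-1}D(T)^{1/p}\|u-v\|\le\frac12\|u-v\|,
\]
provided that $AC_1(2C_0)^{p-1}\delta^{1/p}\le1/2$.
Taking $v=0$, we also get $\|\e V+N(F(u))\|\le2C_0\e$.
Thus $u\mapsto\e V+N(F(u))$ is a contraction of the ball $\|u\|\le2C_0\e$,
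and its fixed point solves (\ref{IE}).
\hfill$\Box$
\vskip10pt
\par\noindent
{\bf Proof of Proposition \ref{prop:lower} (ii).}
This part uses no decay. It rests on the Volterra property
\begin{equation}
\label{Volterra}
N^j(1)=\frac{t^{2j}}{m^j(2j)!}\qquad(j=1,2,\ldots).
\end{equation}
On a backward cone $K=\{0\le t\le t_0-|x-x_0|\}$ with $t_0\le T$,
the function $N(G)$ depends only on the values of $G$ in $K$.
Hence, by (\ref{Volterra}), a continuous function $v$ with
$|v|\le\mbox{const.}\,N(|v|)$ in $K$ vanishes in $K$.
This applies to the difference of two continuous solutions, which gives uniqueness.
It also applies to a solution $u$ itself if $|x_0|>t_0+1$, since then $V=0$ in $K$.
This gives the support property.
\par
For the regularity we use translations as parameters,
a known device; see Angenent \cite{An90}.
Let $Y$ be the space of bounded continuous functions on $\R^n\times[0,T]$
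with the supremum norm, and write $v_h(x,t)=v(x+h,t)$.
The map
\[
\Phi:\R^n\times Y\to Y,\qquad\Phi(h,v)=v-\e V_h-N(F(v)),
\]
is of class $C^l$, because $V$ is $C^2$ with compact support in $\R^n\times[0,T]$
and $F^{(l)}$ is uniformly continuous on bounded sets.
Its derivative in $v$ at $(0,u)$ is $w\mapsto w-N(F'(u)w)$.
This is invertible, since the Neumann series converges by (\ref{Volterra}).
Now $\Phi(h,u_h)=0$, and $h\mapsto u_h\in Y$ is continuous
because $u$ has compact support.
By the implicit function theorem, $h\mapsto u_h$ is $C^l$ near $h=0$.
Thus $u$, and with it $G=F(u)$, has continuous $x$-derivatives up to order $l$.
The integrand in (\ref{N}) then has continuous $(x,t)$-derivatives
up to order $l\le2$, and it vanishes at $\tau=t$.
Therefore $N(G)\in C^l$, and so $u\in C^l$.
\hfill$\Box$

\section{A priori estimates}
Lemma \ref{lem:apriori} comes from the following estimate,
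in which the profile of the source enters only through its integral.
\begin{lem}{\rm\bf (Basic estimate)}
\label{lem:basic}
Let $b\ge0$ be a bounded integrable Borel function on $\R$
which vanishes on $(-\infty,1)$, and let
\[
G(y,\tau)=(\tau+2)^{-mp}\,b(\tau+2-|y|).
\]
Write $r=|x|$ and $s=t+2$.
Then $N(G)(x,t)=0$ for $s-r<1$, and
\begin{equation}
\label{basic}
N(G)(x,t)\le\frac{C\|b\|_{L^1}}{s^m}\int_{s-r}^{2s}\alpha^{-1-q}d\alpha
\quad\mbox{for}\ s-r\ge1,
\end{equation}
where $C$ depends only on $n$ and $p$.
\end{lem}
{\bf Proof.}
Put $\sigma=\tau+2$, $\rho=t-\tau=s-\sigma$ and $\lambda=|x+\rho\omega|$.
The first assertion holds because $\sigma-\lambda\le s-r$.
Let $s-r\ge1$, and denote the integral in (\ref{basic}) by $E$.
By scaling,
\begin{equation}
\label{scaling}
(s-r)^{-q}=C\int_{s-r}^{2(s-r)}\alpha^{-1-q}d\alpha\le CE.
\end{equation}
If $r=0$, then $\lambda=\rho$, and only $\sigma\ge s/2$ contributes to
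\[
N(G)(0,t)=\frac1m\int_2^s(s-\sigma)\sigma^{-mp}b(2\sigma-s)d\sigma
\le C\|b\|_{L^1}s^{-m-q}.
\]
This is (\ref{basic}), by (\ref{scaling}). So let $r>0$.
\par
We use (\ref{polar}).
Wherever $b(\sigma-\lambda)\ne0$ we have $\lambda\le\sigma$,
and therefore, by (\ref{lambda}),
\begin{equation}
\label{angle}
s\sin\theta=\rho\sin\theta+\sigma\sin\theta\le2\sigma.
\end{equation}
Also $\lambda\,d\lambda=r\rho\sin\theta\,d\theta$ by (\ref{lambda}).
Since $m\ge1$, we obtain there
\[
\rho\sin^m\theta\,d\theta
\le\left(\frac{2\sigma}{s}\right)^{m-1}\frac{\sigma}{r}\,d\lambda.
\]
As $m-mp=-1-q$ and $|\lambda-\rho|\le r$, this gives
\[
N(G)(x,t)\le\frac{C}{rs^{m-1}}\int_2^s\sigma^{-1-q}d\sigma
\int_{|\lambda-\rho|\le r}b(\sigma-\lambda)d\lambda.
\]
In the variables $\alpha=2\sigma$ and $\beta=\sigma-\lambda$,
the condition $|\lambda-\rho|\le r$ reads
\[
s-r+\beta\le\alpha\le s+r+\beta.
\]
Only $\beta\ge1$ contributes, and $\alpha^{-1-q}$ is decreasing by (\ref{exponents}).
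Hence
\[
N(G)(x,t)\le\frac{C\|b\|_{L^1}}{s^m}\cdot\frac srI,
\qquad I=\int_{s-r}^{s+r}\alpha^{-1-q}d\alpha.
\]
Finally, $I\le E$ and $I\le2r(s-r)^{-1-q}$, so (\ref{scaling}) shows that
\[
\frac srI=I+\frac{s-r}{r}I\le E+2(s-r)^{-q}\le CE.
\]
This proves (\ref{basic}).
\hfill$\Box$
\begin{rem}
The substitution $\theta\mapsto\lambda$ is the one behind
John's identity for spherical means \cite{J55},
and $\rho\sin\theta\le\lambda$ corresponds to a bound on its kernel
in Agemi, Kubota and Takamura \cite{AKT94}.
Combined with the support condition, it gives (\ref{angle}),
which replaces the four kernel bounds listed in \cite{TW16}.
\end{rem}
{\bf Proof of Lemma \ref{lem:apriori}.}
Integration by parts and H\"older's inequality give
\[
\|\phi\|_{L^p}^p
=-\phi(1)^p+p\int_1^{2T+4}\beta^{-q}\phi(\beta)^{p-1}d\beta
\le pD(T)^{1/p}\|\phi\|_{L^p}^{p-1}.
\]
This is the usual proof of Hardy's inequality \cite{HLP}.
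It shows that $\|\phi\|_{L^p}\le pD(T)^{1/p}$, and so $\|\psi\|_{L^p}\le2+p$.
Now apply Lemma \ref{lem:basic} with $b=\psi^p$.
Since $2s\le2T+4$, we get
\[
N(W^p)(x,t)\le Cs^{-m}\phi(s-r)\le CD(T)^{1/p}W(x,t)
\]
by the definition (\ref{W}).
The proof of Theorem \ref{thm:main1} is complete.
\hfill$\Box$

\section{Proof of Theorem \ref{thm:main2}}
The theorem is a consequence of the following converse
to Proposition \ref{prop:lower} (i).
\begin{prop}
\label{prop:upper}
Let $1<p\le p_1(n)$, and let the assumptions of Theorem \ref{thm:main2}
hold with $k=1$.
If (\ref{IE}) has a continuous solution $u$ in $\R^n\times[0,T]$ with $T\ge8$,
then $\e^{p(p-1)}D(T)\le C$.
\end{prop}
{\bf Proof.}
By Proposition \ref{prop:lower} (ii), $u$ vanishes for $|x|>t+1$.
So does
\[
U=N(|u|^p)=u-\e V\ge0,
\]
and the function
\[
P(t)=\int_{\R^n}|u(x,t)|^pdx
\]
is continuous.
Spherical means preserve integrals over $\R^n$. Hence, for $G\ge0$,
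\begin{equation}
\label{mass}
\int_{\R^n}N(G)(x,t)dx=\frac1m\int_0^t(t-\tau)d\tau\int_{\R^n}G(y,\tau)dy.
\end{equation}
\vskip10pt
\par\noindent
{\bf [The 1st step] Contribution of the linear part.}
\par
If $|x|>t+k_0$, the sphere of radius $t$ about $x$ lies in $\{|y|>k_0\}$.
Thus $u\ge\e V=\e tM(g|x,t)\ge0$ at such points.
By Fubini's theorem and $|y-t\omega|\ge t-\omega\cdot y$,
\[
\int_{|x|>t+k_0}V(x,t)dx
\ge\frac{t}{\omega_n}\int_{|y|>k_0}g(y)dy
\int_{|\omega|=1,\ -\omega\cdot y>k_0}dS_\omega=ct,
\]
where $c>0$ by (\ref{hypo_blowup}).
H\"older's inequality on the shell $t+k_0<|x|\le t+1$ now gives
\begin{equation}
\label{P_lower}
P(t)\ge c\e^pt^p(t+2)^{-(n-1)(p-1)}\qquad(0\le t\le T).
\end{equation}
By Lemma \ref{lem:V}, $\int|\e V|^pdx$ is at most a constant times
the right-hand side.
Since $U=u-\e V$, we obtain
\begin{equation}
\label{U_P}
\int_{\R^n}U(x,t)^pdx\le CP(t)\qquad(0\le t\le T).
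\end{equation}
Moreover, as $p-(n-1)(p-1)=-q$, (\ref{P_lower}) implies that
\begin{equation}
\label{P_first}
P(t)\ge c\e^pt^{-q}\qquad(1\le t\le T).
\end{equation}
\vskip10pt
\par\noindent
{\bf [The 2nd step] An upper bound, and the case of $1<p<p_1(n)$.}
\par
Let $J(t)=\int U(x,t)dx$ and $p'=p/(p-1)$.
By (\ref{mass}), $mJ''=P$ and $J(0)=J'(0)=0$.
By H\"older's inequality and (\ref{U_P}), $J(t)\le C(t+1)^{n/p'}P(t)^{1/p}$.
For $1\le R\le T/4$ we integrate by parts twice and use $2p'-2=2p'/p$ to get
\[
\begin{array}{ll}
Q&\d:=\int_0^{4R}(4R-t)^{2p'}P(t)dt=C\int_0^{4R}(4R-t)^{2p'-2}J(t)dt\\[10pt]
&\d\le CR^{n/p'}\int_0^{4R}\left\{(4R-t)^{2p'}P(t)\right\}^{1/p}dt
\le CR^{(n+1)/p'}Q^{1/p}.
\end{array}
\]
Hence $Q\le CR^{n+1}$. Together with (\ref{P_first}), this shows that
\begin{equation}
\label{a}
c\e^p\le a(R):=R^{q-1}\int_R^{2R}P(t)dt\le CR^{n+q-2p'}=CR^{-(1-pq)/(p-1)}.
\end{equation}
Taking $R=T/4$, we find $\e^{p(p-1)}T^{1-pq}\le C$.
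This is the assertion for $1<p<p_1(n)$.
\vskip10pt
\par\noindent
{\bf [The 3rd step] The case of $p=p_1(n)$.}
\par
Now $pq=1$.
Let $L\ge1$ be the largest integer with $2^L\le T/4$, and put
\[
a_j=a(2^j),\qquad S_j=\e^p+\sum_{0\le i<j}a_i^p\qquad(0\le j\le L).
\]
By (\ref{a}), $a_j\le C$. We claim that
\begin{equation}
\label{claim}
a_j\ge c_0S_j\qquad(0\le j\le L)
\end{equation}
with $c_0>0$ independent of $j$, $\e$ and $T$.
\par
Let $3\cdot2^{j-1}\le t\le2^{j+1}$.
For $0\le i<j$, consider the part of $U$ produced during $2^i\le\tau<2^{i+1}$,
\[
U_i=N\left(\chi_{[2^i,2^{i+1})}(\tau)|u|^p\right).
\]
For such $\tau$ we have $t-\tau\ge t/3$, so (\ref{mass}) gives
\[
\int_{\R^n}U_i(x,t)dx\ge\frac{t}{3m}\,2^{i(1-q)}a_i.
\]
If $|x-y|=t-\tau$ and $|y|\le\tau+1$, then $t-2\tau-1\le|x|\le t+1$.
Hence $U_i(\cdot,t)$ is supported in a set of volume at most $C2^it^{n-1}$,
and H\"older's inequality yields
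\[
\int_{\R^n}U_i(x,t)^pdx
\ge c\left(2^it^{n-1}\right)^{1-p}\left(t\,2^{i(1-q)}a_i\right)^p
=ct^{-q}a_i^p.
\]
The powers of $2^i$ cancel precisely because $pq=1$.
Since the $U_i$ are non-negative,
\[
\sum_{i<j}U_i^p\le\Big(\sum_{i<j}U_i\Big)^p\le U^p.
\]
Thus (\ref{U_P}) and (\ref{P_first}) give $P(t)\ge ct^{-q}S_j$.
Integrating over $3\cdot2^{j-1}\le t\le2^{j+1}$, we obtain (\ref{claim}).
\par
By (\ref{claim}) and $a_j\le C$, the numbers $z_j=c_0^pS_j^{p-1}$
lie in a fixed interval $[0,Z]$.
On this interval $(1+z)^{1-p}\le1-cz$ by convexity.
For $j<L$, (\ref{claim}) also gives $S_{j+1}=S_j+a_j^p\ge S_j(1+z_j)$. Therefore
\[
S_{j+1}^{1-p}\le S_j^{1-p}(1-cz_j)=S_j^{1-p}-cc_0^p.
\]
Summing over $0\le j<L$, we arrive at $cc_0^pL\le S_0^{1-p}=\e^{-p(p-1)}$.
Since $D(T)=\log(2T+4)\le CL$, this proves the proposition,
and with it Theorem \ref{thm:main2}.
\hfill$\Box$

\end{document}
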